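\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Po}{\mathcal P}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ne}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

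\begin{document}

\title{Pseudo-K\"ahler islands and the little Weyl group in the quantization of Hamiltonian K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact prequantized K\"ahler manifold with an action of a compact connected Lie group, and let $\psi$ be a smooth invariant function of the moment map. We show that the Hamiltonian flow of $\psi$ at time $is$ defines a polarization of $X$ for every real $s$, and we find the exact exponential rate of the mass of the quantum states on every invariant open set as $s\to\pm\infty$. The rate depends only on $\psi$, the moment polytope, the highest weight of the state and Knop's little Weyl group.

For toric $X$ and strongly convex $\psi$, Kirwin, Mour\~ao and Nunes proved that the states decay exponentially, as $s\to-\infty$, on suitable compact subsets of a negative-definite island. We extend their theorem to all $X$ and all compact connected groups, remove the conditions on the compact set, and obtain the optimal exponent. States of highest weight $\lambda$ concentrate over the points of the polytope farthest from $w_X\lambda$ in Bregman divergence, where $w_X$ is the longest element of the little Weyl group.

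We also show that the mass of the whole negative-definite region need not tend to zero, and we compute its limit for toric states which concentrate at a vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a symplectic manifold and let $L\to X$ be a Hermitian line bundle with a connection $\nabla$ of curvature $-i\omega$. To a polarization $\Po$, that is, an involutive Lagrangian subbundle of $TX\otimes\C$, geometric quantization assigns the space of sections of $L$ which are parallel along $\Po$. One would like to know what happens to these quantum states when $\Po$ moves.

Hamiltonian flows in imaginary time provide families of polarizations for which this can be worked out. The method goes back to Thiemann \cite{Th} and was developed geometrically in \cite{HK,MN}. On a toric manifold, the time-$is$ flow of a strongly convex function $\psi$ on the moment polytope adds $s\psi$ to the symplectic potential. Baier, Florentino, Mour\~ao and Nunes \cite{BFMN} showed that, along this family, the monomial sections converge as $s\to+\infty$ to distributions on the Bohr--Sommerfeld fibers.

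Kirwin, Mour\~ao and Nunes \cite{KMN} followed the same family to negative $s$, where the manifold breaks into islands on which the metric has different signatures. They proved \cite[Theorem 5.10]{KMN} that all polarized sections satisfy
\begin{equation}\label{old}
\|u\|^2_{L^2(A)}\le Ce^{-\kappa|s|}\,\|u\|^2_{L^2(X)},\qquad s\ll0,
\end{equation}
for some $\kappa>0$. Here $A$ lies over a compact subset of a negative-definite island with smooth boundary, on which a certain phase function has a unique nondegenerate maximum. They remark that these last conditions can be relaxed. Their exponent comes from comparing $A$ with a slightly larger subset of the island, so the argument gives neither the true rate nor the place where the mass goes.

The theory for positive $s$ has since gone well beyond this setting. Leung and Wang \cite{LW1,LW2} treated torus actions on arbitrary compact K\"ahler manifolds and proved convergence of the states of regular weight. Other toric limits are studied in \cite{GMN,WY}. Nonabelian groups appear in \cite{BHKMN,BFHMN}, for cotangent bundles of compact groups and of symmetric spaces. For $s\to-\infty$ we know of no result beyond \eqref{old}.

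In this paper we allow any compact connected group $K$, acting on any compact prequantized K\"ahler manifold. Let $\Delta$ be the moment polytope, of positive dimension, and let $\mu_+:X\to\Delta$ be the invariant moment map. For a strongly convex invariant function $\psi$, let
\[
D(\nu,p)=\psi(\nu)-\psi(p)-\langle\nu-p,\nabla\psi(p)\rangle
\]
be its Bregman divergence. Our main result, Theorem \ref{main}, states that \eqref{old} holds on any compact set $A$, even for the supremum norm, with every exponent smaller than
\begin{equation}\label{kappa}
\kappa(A)=2\min_\lambda\Big(\max_{p\in\Delta}D(w_X\lambda,p)-\max_{p\in\mu_+(A)}D(w_X\lambda,p)\Big).
\end{equation}
Here $\lambda$ runs over the highest weights of $H^0(X,L)$, and $w_X$ is the longest element of the little Weyl group of Brion and Knop \cite{Br,Kn1,Kn2}. No larger exponent is possible when $A$ is the closure of an invariant open set. Moreover, $\kappa(A)$ is positive for every compact subset of a negative-definite island, and for every compact set over the relative interior of $\Delta$. The rate is a case of Theorem \ref{rates}, which needs no convexity and covers both signs of $s$.

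For a torus one has $w_X=1$, and the proof reduces to Laplace's method. For a nonabelian group, each weight component of a state evolves at its own rate along the symplectic cross-section. The highest weight dominates for $s>0$. For $s<0$ the lowest weight would dominate, but its component may vanish identically on the cross-section. The main work, done in Section \ref{sec:weights}, is to determine the convex hull of the weights which survive there. A second difficulty is that negative-definite islands can now lie over the boundary of $\Delta$, and we must show that they still avoid the places where the states concentrate.

Two further results complete the picture. Theorem \ref{forward} extends the distributional limit at $s=+\infty$ of \cite{BFMN,KMN,LW2} to nonabelian groups. Theorem \ref{shore} shows that the fixed set $A$ in \eqref{old} cannot be replaced by the whole island: on $\C P^1$, the share of the negative island in the mass of a state can tend to $2/e$. As in \cite[Section 5]{KMN}, we work without the half-form correction.

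\section{Preliminaries on Hamiltonian K\"ahler manifolds}\label{sec:prelim}

In this section we fix conventions and recall the cross-section theorem. Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $L$ be a Hermitian holomorphic line bundle whose Chern connection has curvature $-i\omega$, with $H^0(X,L)\neq0$. A compact connected group $K$ acts on $X$ and $L$ and preserves these structures. The metric is smooth, but need not be real analytic.

Let $G$ be the complexification of $K$ and put $\fp=i\fk\subset\fg$. Fix an invariant inner product on $\fp$, extended bilinearly to $\fg$, and let $\eta\mapsto\eta^*$ be the antilinear map fixing $\fp$. Choose a maximal torus $T$ and a closed chamber $\fa_+$ in $\fa=i\,\mathrm{Lie}(T)$. We regard the weights, and the set $\Phi$ of roots, as subsets of $\fa$. Root vectors are normalized by $E_\alpha^*=E_{-\alpha}$ and $[E_\alpha,E_{-\alpha}]=\alpha$. The positive root vectors span the Lie algebra $\fu$ of a maximal unipotent subgroup $U$. The Weyl group is $W$, with longest element $w_0$.

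Hamiltonian vector fields are defined by $\iota_{X_f}\omega=df$, and prequantum operators by $\hat f=i\nabla_{X_f}+f$. The moment map $\mu:X\to\fp$, with components $\mu_\eta=\langle\mu,\eta\rangle$, is determined by Kostant's formula
\begin{equation}\label{kostant}
\eta u=i\nabla_{X_{\mu_\eta}}u+\mu_\eta u
\end{equation}
for the action of $\fg$ on sections. For $\eta\in\fp$, the flow of $X_{\mu_\eta}$ is $\exp(it\eta)$.

Let $\mu_+(x)$ be the point of $\fa_+$ conjugate to $\mu(x)$. By Kirwan's theorem, $\Delta=\mu_+(X)$ is a convex polytope, and we write $\check\Delta$ for its relative interior. Let $\Lambda$ be the set of highest weights of $H^0(X,L)$. If $v$ is a highest weight vector of weight $\lambda\in\Lambda$, then $\nabla v=0$ at a maximum of $|v|$. Applying \eqref{kostant} to $\eta\in\fa+\fu$ gives
\begin{equation}\label{peak}
\mu(x)=\lambda\quad\text{at every maximum $x$ of }|v|.
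\end{equation}
In particular $\Lambda\subset\Delta$.

We use the principal cross-section theorem \cite[Section 3]{LMTW}. There is an open face $\sigma$ of $\fa_+$ such that $\Delta\cap\sigma$ is dense in $\Delta$. The set $Y=\mu^{-1}(\sigma)$ is a connected symplectic submanifold. If $K_\sigma$ is the centralizer of $\sigma$, then $KY\cong K\times_{K_\sigma}Y$ is open and dense in $X$, and $[K_\sigma,K_\sigma]$ acts trivially on $Y$. Finally, $Y$ is locally cut out by the independent equations $\mu_{E_\alpha}=0$, $\alpha\in\Phi'$, where $\Phi'$ is the set of roots not orthogonal to $\sigma$.

Let $\tX$ be the complement of the zero section in $L^{-1}$, and let $\rho$ be the squared norm on $\tX$. The form $i\partial\bar\partial\rho$ is K\"ahler. Sections of $L^k$ are functions on $\tX$ which are homogeneous of degree $k$. Since $L$ is ample, $\tX$ is a smooth quasi-affine $G$-variety, whose function field is the fraction field of
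\[
R=\bigoplus_{k\ge0}R_k,\qquad R_k=H^0(X,L^k).
\]
An element $\eta\in\fg$ acts on holomorphic functions through a holomorphic vector field $Z_\eta$, and we put $m_\eta=Z_\eta\rho=\rho\mu_\eta$. The invariance of $\rho$ means that $Z_{\eta^*}\rho=\bar Z_\eta\rho$. Hence
\begin{equation}\label{normid}
\|Z_\eta\|^2-\|Z_{\eta^*}\|^2=m_{[\eta,\eta^*]},\qquad\text{where }\|Z\|^2=Z\bar Z\rho .
\end{equation}
Let $\tY\subset\tX$ be the preimage of $Y$. It is connected, of real dimension $2d=2n+2-|\Phi'|$. By \eqref{kostant}, $Z_{E_\alpha}$ vanishes on $\tY$ for $\alpha\notin\Phi'$.

The next lemma is a form of the familiar relation between cross-sections and quotients by $U$ (compare \cite{GJS}). Its proof does not use the compactness of $X$.

\begin{lemma}\label{transv}
At every $y\in\tY$, one has $T_y\tX=T_y\tY+\fu\cdot y$. Hence a nonzero holomorphic section of $L^k$, $k\in\Z$, which is annihilated by $\fu$ does not vanish identically on $Y$.
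\end{lemma}

\begin{proof}
Let $\eta=\sum c_\alpha E_\alpha\ne0$, where the sum is over the positive roots in $\Phi'$. By a count of dimensions, it is enough to show that $Z_\eta+\bar Z_\eta$ is not tangent to $\tY$ at $y$. If it were, then, as $m_{\eta^*}$ vanishes on $\tY$,
\[
0=(Z_\eta+\bar Z_\eta)m_{\eta^*}=\|Z_\eta\|^2+Z_{\eta^*}\bar Z_\eta\rho\quad\text{at }y.
\]
Cauchy--Schwarz gives $\|Z_\eta\|\le\|Z_{\eta^*}\|$. This contradicts \eqref{normid}, whose right-hand side equals $\rho\sum|c_\alpha|^2\mu_\alpha>0$ at $y$. A section annihilated by $\fu$ is constant along the flows of these vector fields, so if it vanishes on $\tY$, it vanishes on an open set.
\end{proof}

It follows that $U\tY$ contains an open set, so generic $U$-orbits have dimension at most $|\Phi'|/2$. By Rosenlicht's theorem, their codimension is the transcendence degree of $\C(\tX)^U$. This field is the fraction field of $R^U$, because $U$ is unipotent (see \cite{PV} for both facts). Therefore
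\begin{equation}\label{trdeg}
\operatorname{trdeg}R^U\ge d .
\end{equation}

\section{Complex-time evolution of polarizations and states}\label{sec:flow}

Let $\psi$ be a smooth $K$-invariant function on $\fp$, and put
\[
\xi=\nabla\psi\circ\mu:X\to\fp,\qquad c=\psi\circ\mu-\langle\mu,\xi\rangle .
\]
We call $\psi$ \emph{strongly convex} if its Hessian $H_\psi$ is positive definite on the convex hull of $\mu(X)$. This is assumed only where stated.

\subsection{The polarizations}

Following Hall and Kirwin \cite{HK}, we continue the differential of the flow analytically in time. The flow of $\psi\circ\mu$ conserves $\mu$, so it is $\phi_t(x)=\exp(it\xi(x))x$. Its differential at $x$ is the differential of the fixed group element $\exp(it\xi(x))$, preceded by
\begin{equation}\label{Bt}
B_tv=v+\Big(\int_0^te^{-ir\,\mathrm{ad}\,\xi(x)}\,i\,d\xi(v)\,dr\Big)\cdot x,\qquad v\in T_xX .
\end{equation}
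Extend the infinitesimal action complex linearly to a map $\fg\to T_xX\otimes\C$. Then $B_t$ is a smooth endomorphism of $TX\otimes\C$ which is entire in $t$. It preserves $\omega$ for real $t$, and hence for all $t$. In particular it is invertible, and we set
\[
\Po_s=B_{is}^{-1}\,T^{0,1}X,\qquad s\in\R .
\]

\begin{proposition}
For every $s\in\R$, $\Po_s$ is a smooth $K$-invariant polarization of $X$.
\end{proposition}

\begin{proof}
Only involutivity needs proof. For local sections $Z_1,Z_2,Z_3$ of $T^{0,1}X$, the function $\omega([B_t^{-1}Z_1,B_t^{-1}Z_2],B_t^{-1}Z_3)$ is entire in $t$. It vanishes for real $t$, since $B_t^{-1}T^{0,1}X$ is then the pullback of $T^{0,1}X$ by $\phi_t$. So it vanishes for all $t$, and for a Lagrangian subbundle this is involutivity.
\end{proof}

The Hermitian form $i\omega(Z,\bar Z)$ on $\Po_s$ is positive for $s=0$. We denote by $\Ne_s$ the invariant open set where it is negative definite. The components of $\Ne_s$ are the \emph{negative-definite islands}.

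\begin{example}\label{toricex}
On a toric manifold with action-angle coordinates $(x,\theta)$ and symplectic potential $g$, one has $B_t\partial_x=\partial_x-tH_\psi\partial_\theta$ and $B_t\partial_\theta=\partial_\theta$. So $\Po_s$ is spanned by the components of $\partial_x+iH_{g+s\psi}\partial_\theta$. These are the polarizations of \cite{KMN}, and their signature is that of $H_{g+s\psi}$.
\end{example}

\subsection{The quantum states}

Let $\Hi_s$ be the space of smooth sections of $L$ parallel along $\Po_s$, and let $\Hi_s^\lambda$ be its isotypic component of highest weight $\lambda$. If $u$ is a smooth $K$-finite section, then $G$ acts on the span of $Ku$, and we may define
\begin{equation}\label{evol}
(e^{s\hat\psi}u)(x)=e^{sc(x)}\big(e^{s\xi(x)}u\big)(x),\qquad s\in\C .
\end{equation}
These operators commute with $K$, and consequently form a one-parameter group on the $K$-finite sections.

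\begin{theorem}\label{iso}
For every $s\in\R$, the map $e^{s\hat\psi}:H^0(X,L)\to\Hi_s$ is a $K$-equivariant isomorphism.
\end{theorem}

\begin{proof}
Fix $x$ and put $\eta=\xi(x)$. The Hamiltonians $\psi\circ\mu$ and $\mu_\eta+c(x)$ agree to first order along the trajectory of $x$, so their prequantum flows agree on $L_x$. Thus, for $s=-it$ with $t$ real, \eqref{evol} is the pullback by the prequantum flow of $\psi\circ\mu$. Both prequantum flows preserve $\nabla$, and their differentials on the base differ by $B_t$. Hence
\begin{equation}\label{intertw}
\nabla_v(e^{s\hat\psi}u)=e^{sc(x)}\,\nabla_{B_{is}v}(e^{s\eta}u),\qquad v\in T_xX\otimes\C,
\end{equation}
for imaginary $s$. Both sides are entire, so this holds for all $s$.

Let $V$ be a finite-dimensional $K$-module of smooth sections. Since $e^{s\eta}V=V$, equation \eqref{intertw} shows that $e^{s\hat\psi}V\subset\Hi_s$ if and only if $V\subset H^0(X,L)$. This identifies the $K$-finite vectors of $\Hi_s$ with $H^0(X,L)$. The isotypic components of any element of $\Hi_s$ are $K$-finite and polarized. So only finitely many are nonzero, and the element is $K$-finite by the Peter--Weyl theorem.
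\end{proof}

Write $u=\sum u_\nu$ for the decomposition into $T$-weight vectors. For $p\in\fa$ we have $\nabla\psi(p)\in\fa$. So on the cross-section \eqref{evol} becomes
\begin{equation}\label{onY}
(e^{s\hat\psi}u)(y)=\sum_\nu e^{s\ell_{\mu(y)}(\nu)}u_\nu(y),\qquad y\in Y,
\end{equation}
where
\[
\ell_p(\nu)=\psi(p)+\langle\nu-p,\nabla\psi(p)\rangle=\psi(\nu)-D(\nu,p).
\]

\subsection{Large positive time}

Suppose that $\lambda\in\Lambda\cap\check\Delta$ is a regular value of $\mu:Y\to\aff\Delta$, and let $r=\dim\Delta$. Let $\delta_\lambda$ be the measure on $\mu_+^{-1}(\lambda)$ obtained by dividing Liouville measure by Lebesgue measure on $\aff\Delta$. Since $\lambda\in\sigma$, the projection $u\mapsto u_\lambda$ on $\Hi_0^\lambda$ commutes with $K_\sigma$. So the formula $u^\sharp(ky)=k\cdot(k^{-1}u)_\lambda(y)$ defines a bounded smooth section over $KY$. For a torus, the following is due to Leung and Wang \cite{LW2}.

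\begin{theorem}\label{forward}
Let $\psi$ be strongly convex, let $\lambda$ be as above, and let $h$ be the Hessian determinant of $\psi|_\Delta$ at $\lambda$. For $0\ne u\in\Hi_0^\lambda$,
\[
\lim_{s\to+\infty}h^{1/2}\Big(\frac s{2\pi}\Big)^{r/2}e^{-s\psi(\lambda)}e^{s\hat\psi}u=u^\sharp\delta_\lambda
\]
as distributional sections, and the limit is nonzero.
\end{theorem}

\begin{proof}
A weight $\nu$ of $\Hi_0^\lambda$ lies in $\conv(W\lambda)$, so $\ell_p(\nu)\le\psi(\nu)\le\psi(\lambda)$ for $p\in\Delta$. Equality throughout forces $p=\nu\in W\lambda$, and hence $\nu=\lambda$. By \eqref{onY} and equivariance, there is therefore an $\varepsilon>0$ such that
\[
e^{-s\psi(\lambda)}e^{s\hat\psi}u=e^{-sD(\lambda,\mu_+)}u^\sharp+O(e^{-\varepsilon s})
\]
uniformly on the dense set $KY$. The function $D(\lambda,\cdot)$ is positive away from $\lambda$, and has a zero minimum at $\lambda$ with Hessian $H_\psi(\lambda)$. Laplace's method now gives the limit. The map $u\mapsto u^\sharp\delta_\lambda$ is equivariant, and by \eqref{peak} it kills no highest weight vector. So it is injective.
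\end{proof}

\section{Weights along the cross-section}\label{sec:weights}

In this section we determine the extreme terms of \eqref{onY}. By a \emph{module} we mean an irreducible $G$-submodule $V$ of some $R_k$. We denote its highest weight by $\lambda_V$ and its weight spaces by $V_\nu$, and we put
\[
S(V)=\{\nu:\ V_\nu\text{ does not vanish identically on }\tY\}.
\]
By Lemma \ref{transv}, $\lambda_V\in S(V)$.

\subsection{Unique continuation and Poisson brackets}

The submanifold $\tY$ is in general neither complex nor real analytic. Nevertheless, it has an algebraic complexification inside the cotangent bundle of $\tX$.

\begin{lemma}\label{uc}
\begin{enumerate}
\item[a)] An element of $R$ which vanishes on a nonempty open subset of $\tY$ vanishes on $\tY$.
\item[b)] If the restrictions of $v_1,\dots,v_j\in R$ to $\tY$ are algebraically independent, then their differentials are linearly independent over $\C$ on a dense open subset of $\tY$.
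\end{enumerate}
\end{lemma}

\begin{proof}
The section $\iota=\partial\rho$ embeds $\tX$ in its holomorphic cotangent bundle $T^*\tX$. The image is totally real, because $\partial\bar\partial\rho$ is nondegenerate. Let $M_\eta$ be the regular function on $T^*\tX$ given by pairing with $Z_\eta$, so that $M_\eta\circ\iota=m_\eta$. Consider the locally closed subvariety
\[
M_{E_\alpha}=0\quad(\alpha\in\Phi'),\qquad\det\big(M_{[E_\alpha,E_\beta]}\big)_{\alpha,\beta\in\Phi'}\ne0 .
\]
Up to sign, this matrix consists of the Poisson brackets of the defining functions, which therefore have independent differentials. So the subvariety is smooth, of complex dimension $2d$. It contains the connected set $\iota(\tY)$, which thus lies in one irreducible component $\mathcal Y$.

Now $\iota(\tY)$ is totally real of maximal dimension in $\mathcal Y$. Hence a holomorphic function or form on $\mathcal Y$ whose pullback vanishes on an open subset of $\tY$ is zero. Pulling elements of $R$ back to $\mathcal Y$ proves (a). In (b), the $v_i$ are algebraically independent on $\mathcal Y$, so $dv_1\wedge\dots\wedge dv_j$ is a nonzero holomorphic form there, and the same argument applies.
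\end{proof}

Normalize the Poisson bracket of $i\partial\bar\partial\rho$, by a constant factor, as
\[
\{f,f'\}=\sum\rho^{j\bar k}(\partial_{\bar k}f\,\partial_jf'-\partial_jf\,\partial_{\bar k}f').
\]
For holomorphic $u,u'$ one then has
\[
\{u,u'\}=0,\qquad\{m_\eta,u\}=\eta u,\qquad\{m_\eta,m_\zeta\}=m_{[\eta,\zeta]}.
\]
On $\tY$, the only nonzero brackets among the constraints $m_{E_\alpha}$, $\alpha\in\Phi'$, are $\{m_{E_\alpha},m_{E_{-\alpha}}\}=m_\alpha$, and these vanish nowhere. So $\tY$ is symplectic, and Dirac's formula for its bracket reads
\[
\{f,f'\}_{\tY}=\{f,f'\}+\sum_{\alpha\in\Phi'}\frac{\{f,m_{E_\alpha}\}\{m_{E_{-\alpha}},f'\}}{m_\alpha}.
\]
For $u,u'\in R$ and $\gamma\in\fa$, this gives
\begin{equation}\label{dirac}
\{u,u'\}_{\tY}=-\sum_{\alpha\in\Phi'}\frac{(E_\alpha u)(E_{-\alpha}u')}{m_\alpha},\qquad\{m_\gamma,u\}_{\tY}=\gamma u .
\end{equation}

\begin{lemma}\label{vertex}
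Every vertex of $\conv S(V)$ lies in $W\lambda_V$.
\end{lemma}

\begin{proof}
Let $\nu$ be a vertex, and choose $y\in\tY$ such that the functional $e(u)=u_\nu(y)$ on $V$ is nonzero. It is a weight vector of $V^*$, of weight $-\nu$.

Let $\beta\in\Phi'$, $u\in V_{\nu-\beta}$ and $u'\in V_{\nu+\beta}$. Since $\nu$ is a vertex, one of $u,u'$ vanishes on $\tY$, so $\{u,u'\}_{\tY}=0$. For the same reason, each term with $\alpha\ne\beta$ in \eqref{dirac} vanishes on $\tY$. Hence $e(E_\beta u)\,e(E_{-\beta}u')=0$ for all such $u,u'$, and so one of $E_{\pm\beta}$ annihilates $e$. For $\beta\notin\Phi'$, both do.

The stabilizer of $\C e$ in $\fg$ thus contains $\fa$ and at least one of $E_{\pm\beta}$ for every root $\beta$. Such a subalgebra is parabolic, so $e$ is an extremal weight vector.
\end{proof}

\subsection{The little Weyl group}

A \emph{tail} is a vector $\lambda_V+\lambda_{V'}-\lambda_{V''}$, where the module $V''$ lies in the span of the products of elements of $V$ and $V'$. Tails are sums of positive roots. Let $Q\subset\fa$ be the convex cone which they generate, and let $Q^\vee\supset\fa_+$ be its dual. Let $W_X$ be the group generated by the orthogonal reflections $s_\tau$, where $\tau$ spans an extremal ray of $Q$.

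By the work of Brion \cite{Br} in the spherical case and of Knop \cite{Kn1,Kn2} in general, $W_X$ is the little Weyl group of $\tX$, and it is finite with chamber $Q^\vee$. We use only the definition just given, which does not involve the metric.

The next theorem is a K\"ahler counterpart of Knop's theory of invariant collective motion on cotangent bundles \cite{Kn1}, and the idea of relating such flows to $W_X$ is his. We give a direct proof, which also recovers the facts about $W_X$ that we need.

\begin{theorem}\label{weights}
The group $W_X$ is finite and has $Q^\vee$ as a chamber. For every module $V$,
\[
W_X\lambda_V\subset S(V)\subset\conv(W_X\lambda_V).
\]
If $w_X\in W_X$ is the element with $w_XQ=-Q$, then for all $\zeta\in\fa_+$ and $\nu\in S(V)$,
\begin{equation}\label{order}
\langle w_X\lambda_V,\zeta\rangle\le\langle\nu,\zeta\rangle\le\langle\lambda_V,\zeta\rangle .
\end{equation}
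\end{theorem}

\begin{proof}
The highest weights of the modules form a monoid $\Gamma$, since $R$ is a domain. Let $\fa_X$ be its real span. Note that $\Gamma$ is not contained in a finite union of proper subspaces of $\fa_X$.

\medskip\noindent\emph{Step 1: the vertices depend linearly on the highest weight.}
Call $\zeta\in\fa$ generic if it is orthogonal to no nonzero element of the weight lattice. For generic $\zeta$, let $\nu_V$ be the point of $S(V)$ where $\zeta$ is largest.

Let $v,v'$ be highest weight vectors of modules $V,V'$, and let $V''$ be the module generated by $vv'$. Clearly $S(V'')\subset S(V)+S(V')$. For $g\in G$ and $y\in\tY$, maximality gives
\[
\big(g(vv')\big)_{\nu_V+\nu_{V'}}(y)=(gv)_{\nu_V}(y)\,(gv')_{\nu_{V'}}(y).
\]
By Lemma \ref{uc}(a), we can choose $y$ so that both factors are nonzero regular functions of $g$. Their product is then nonzero, so $\nu_{V''}=\nu_V+\nu_{V'}$.

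Lemma \ref{vertex} gives $|\nu_V|=|\lambda_V|$, and likewise for $V'$ and $V''$. Therefore
\[
\langle\nu_V,\nu_{V'}\rangle=\langle\lambda_V,\lambda_{V'}\rangle\quad\text{for all }V,V'.
\]
So there is a linear isometry $w_\zeta:\fa_X\to\fa$ with $\nu_V=w_\zeta\lambda_V$ for all $V$. At each point of $\Gamma$ it agrees with some element of $W$, and hence it is the restriction of a single element of $W$. The maps $w_\zeta$ thus form a finite set $\mathcal W$, and the vertices of $\conv S(V)$ are the points $w\lambda_V$ with $w\in\mathcal W$. Taking $\zeta$ dominant shows that $1\in\mathcal W$.

\medskip\noindent\emph{Step 2: the cones at the vertices.}
For $w\in\mathcal W$, let $Q_w$ be the convex cone generated by
\[
\Sigma_w=\{w\lambda_V-\nu:\ V\text{ a module},\ \nu\in S(V)\}.
\]
Let $V_0$ be any module for which the points $w\lambda_{V_0}$, $w\in\mathcal W$, are distinct. If a generic $\zeta$ is nonnegative on $w\lambda_{V_0}-S(V_0)$, then $w_\zeta=w$, so $\zeta$ is nonnegative on all of $\Sigma_w$. Such $\zeta$ are dense in the normal cone of the vertex $w\lambda_{V_0}$. By duality, $Q_w$ is generated by $w\lambda_{V_0}-S(V_0)$. In particular, it is a pointed polyhedral cone.

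If $\tau=\lambda_V+\lambda_{V'}-\lambda_{V''}$ is a tail, then $w\lambda_{V''}\in S(V'')\subset S(V)+S(V')$, so $w\tau\in\Sigma_w+\Sigma_w$. Hence $wQ\subset Q_w$.

\medskip\noindent\emph{Step 3: $Q_w=wQ$.}
Suppose that some extremal ray of $Q_w$ contains no vector $w\tau$ with $\tau$ a nonzero tail. The set $\Sigma_w$ lies in a lattice, so it has a shortest nonzero element $\gamma$ on this ray. Choose a module $V$, of highest weight $\lambda$, and a vector $u\in V_{w\lambda-\gamma}$ which does not vanish identically on $\tY$. Since $|w\lambda-\gamma|\le|\lambda|$, we have $\langle\gamma,w\lambda\rangle>0$.

Let $V'$ be any module, of highest weight $\lambda'$, and let $v'$ span the line $V'_{w\lambda'}$. For an orthonormal basis $(h_j)$ of $\fa$, the operator
\[
\sum_{\alpha\in\Phi}E_\alpha\otimes E_{-\alpha}+\sum_jh_j\otimes h_j-\langle\lambda,\lambda'\rangle
\]
on $V\otimes V'$ commutes with $G$ and kills the component of highest weight $\lambda+\lambda'$. Apply it to $u\otimes v'$ and multiply in $R$. The result is
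\[
b=\sum_{\alpha\in\Phi}(E_\alpha u)(E_{-\alpha}v')-\langle\gamma,w\lambda'\rangle\,uv' .
\]
It has weight $w\lambda+w\lambda'-\gamma$, and it lies in a sum of modules with highest weights $\lambda+\lambda'-\tau$, where the $\tau$ are nonzero tails. If $b$ did not vanish on $\tY$, then $\gamma-w\tau\in\Sigma_w$ for one of these $\tau$. By extremality, $w\tau$ would lie on our ray. Hence $b=0$ on $\tY$, for every $V'$.

If a term $(E_\alpha u)(E_{-\alpha}v')$ does not vanish on $\tY$, then $\gamma-\alpha$ and $\alpha$ belong to $\Sigma_w$. Both then lie on the ray, and minimality gives $\alpha=\gamma$. For $V'=V$, the last term of $b$ does not vanish on $\tY$, by Lemma \ref{uc}(a). So $\gamma\in\Phi'$, and for every $V'$,
\[
(E_\gamma u)(E_{-\gamma}v')=\langle\gamma,w\lambda'\rangle\,uv'\quad\text{on }\tY .
\]
Put $f=m_\gamma u$, which is not identically zero on $\tY$. By \eqref{dirac},
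\[
\{f,v'\}_{\tY}=-(E_\gamma u)(E_{-\gamma}v')+\langle\gamma,w\lambda'\rangle\,uv'=0 .
\]

Let $\dot w\in N_K(T)$ induce $w$ on $\fa_X$. The vectors $v'$ span the algebra $\dot wR^U$. For each root $\alpha$, one of $E_{\pm\alpha}$ annihilates this whole algebra, so its elements Poisson commute on $\tY$ by \eqref{dirac}. Restriction to $\tY$ is injective on $\dot wR^U$. Indeed, the kernel is graded and $T$-stable, so if it were nonzero it would contain some $v'$, whereas $w\lambda'\in S(V')$.

By \eqref{trdeg} and Lemma \ref{uc}(b), there are $v_1,\dots,v_d\in\dot wR^U$ and a point $y\in\tY$, with $f(y)\neq0$, at which the differentials $dv_j$ along $\tY$ are independent. They span an isotropic subspace of $T_y^*\tY\otimes\C$ of half the dimension, which is therefore its own Poisson orthogonal. So $df$ is a linear combination of the $dv_j$ at $y$.

Now let $t$ be a fiber coordinate on $\tX$. The vector field $\bar t\,\partial/\partial\bar t$ is a section of $T\tY\otimes\C$ along $\tY$. It annihilates every element of $R$, and it sends $f=\rho\mu_\gamma u$ to $f$. Hence $f(y)=0$, a contradiction.

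\medskip\noindent\emph{Step 4: $\mathcal W=W_X$.}
By Step 3, $Q=Q_1$ is a pointed polyhedral cone in $\fa_X$. Let $\tau$ run over generators of its extremal rays. Choose $V_0$ so that distinct maps among the $w$ and the $ws_\tau$, for $w\in\mathcal W$, take distinct values at $\lambda_0=\lambda_{V_0}$.

The edges of $\conv S(V_0)$ at $w\lambda_0$ have the directions $-w\tau$. All vertices have the same length, so the other end of such an edge is $ws_\tau\lambda_0$. Hence $ws_\tau\in\mathcal W$. The graph of a polytope is connected, so $\mathcal W$ is the restriction of $W_X$ to $\fa_X$. This restriction is faithful, since $W_X$ fixes $\fa_X^\perp$.

Thus $W_X$ is finite, and Step 1 gives the two inclusions. The normal cones $wQ^\vee$ of the vertices of $\conv S(V_0)$ have disjoint interiors, so no mirror of $W_X$ meets the interior of $Q^\vee$. The walls of $Q^\vee$ are mirrors, so it is a chamber. Finally, \eqref{order} follows from $Q_1=Q$, $Q_{w_X}=-Q$ and $\fa_+\subset Q^\vee$.
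\end{proof}

\section{Indefinite polarizations at large time}\label{sec:asym}

\subsection{Exponential rates}

We first let $\psi$ be an arbitrary smooth invariant function. For $\lambda\in\Lambda$, define continuous invariant functions on $X$ by
\[
F^\pm_\lambda(x)=\max_{w\in W_X}\big(\pm\ell_{\mu_+(x)}(w\lambda)\big),\qquad I^\pm_\lambda=\max_XF_\lambda^\pm-F^\pm_\lambda .
\]

\begin{theorem}\label{rates}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item[a)] For each $\varepsilon>0$ there is a constant $C$ such that
\[
|u(x)|^2\le Ce^{-2|s|(I_\lambda^\pm(x)-\varepsilon)}\|u\|^2_{L^2(X)}
\]
for all $x\in X$, $\pm s\ge0$ and $u\in\Hi_s^\lambda$.
\item[b)] If $A$ is a nonempty invariant open set, or the closure of one, then
\[
\lim_{s\to\pm\infty}\frac1{|s|}\log\frac{\|u\|^2_{L^2(A)}}{\|u\|^2_{L^2(X)}}=-2\inf_AI_\lambda^\pm,
\]
uniformly over nonzero $u\in\Hi_s^\lambda$.
\end{enumerate}
\end{theorem}

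\begin{proof}
Fix the sign and write $F=F^\pm_\lambda$. By Theorem \ref{iso}, $u=e^{s\hat\psi}v$ with $v\in\Hi_0^\lambda$. By Theorem \ref{weights}, only weights in $\conv(W_X\lambda)$ contribute to \eqref{onY}. Since $\ell_p$ is affine,
\begin{equation}\label{upper}
|u(x)|\le C\|v\|\,e^{|s|F(x)}
\end{equation}
on $Y$, with $C$ independent of $s$ and $v$. By equivariance and continuity, this holds on $X$.

For the lower bound, put
\[
q_\nu(v,y)=\int_K|(kv)_\nu(y)|^2\,dk,\qquad y\in Y .
\]
This function of $y$ is $K_\sigma$-invariant, so it extends to an invariant function on $KY$. Averaging over $T$ removes the cross terms between distinct weights in \eqref{onY}, and so
\begin{equation}\label{average}
\int_K|u(ky)|^2\,dk=\sum_\nu e^{2s\ell_{\mu(y)}(\nu)}q_\nu(v,y).
\end{equation}
Given $A$ and $\varepsilon$, choose $w\in W_X$ and a nonempty invariant open set $O\subset A\cap KY$ on which $\pm\ell_{\mu_+}(w\lambda)>\sup_AF-\varepsilon$.

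The Hermitian form $v\mapsto\int_Oq_{w\lambda}(v,\cdot)$ on the finite-dimensional space $\Hi_0^\lambda$ is positive definite. Indeed, suppose that it vanishes at $v\ne0$, and let $V$ be a module in the span of $Kv$. Then $V_{w\lambda}$ vanishes on $O\cap Y$, and hence on $Y$ by Lemma \ref{uc}. This contradicts Theorem \ref{weights}.

Integrating \eqref{average} over $O$ therefore gives
\begin{equation}\label{lower}
\|u\|_{L^2(A)}\ge C^{-1}\|v\|\,e^{|s|(\sup_AF-\varepsilon)},
\end{equation}
where $C$ is again independent of $s$ and $v$. Both assertions follow from \eqref{upper} and \eqref{lower}, applied to $A$ and to $X$.
\end{proof}

\subsection{Convex Hamiltonians and negative-definite islands}

To locate the zeros of $I^-_\lambda$ relative to the islands, we need a lemma modeled on Kirwan's analysis of the norm square of the moment map \cite{Ki}. It will be applied to an island, so compactness is not assumed.

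\begin{lemma}\label{nearest}
Let $X$, $L$ and $K$ be as in Section \ref{sec:prelim}, except that $X$ need not be compact and $L$ need have no sections. Let $q\in\fa_+$. Suppose that $|\mu-q|$ attains its minimum at $x$, and that $p=\mu(x)\in\fa_+$. If a nonzero holomorphic section $v$ of $L^k$, $k\in\Z$, has weight $\nu$ and is annihilated by $\fu$, then
\[
\langle\nu-kp,\,p-q\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
Put $\zeta=p-q$. Minimality gives $d\mu_\zeta(x)=0$, so the torus generated by $i\zeta$ fixes $x$. Linearize its action. We obtain holomorphic coordinates $z_j$, centered and orthonormal at $x$, with $\zeta z_j=c_jz_j$, and a holomorphic frame of $L$ on which $\zeta$ acts by $\langle p,\zeta\rangle$. The Hessian of $\mu_\zeta$ at $x$ is a positive multiple of $\sum c_j|z_j|^2$.

We claim that $\partial_j\in\fu\cdot x$ whenever $c_j<0$. Give the orbit $\mathcal O=K\cdot(-q)$ the invariant K\"ahler structure whose moment map is the inclusion. With the signs of \eqref{normid}, the stabilizer of $-q$ in $\fg$ is spanned by $\fa$ and the $E_\alpha$ with $\langle\alpha,q\rangle\ge0$. The moment map $\mu'$ of $X\times\mathcal O$ has minimal norm at $x'=(x,-q)$, where its value is $\zeta$.

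On the orthogonal complement of $\fg\cdot x'$ we have $d\mu'=0$, so there the Hessian of $\frac12|\mu'|^2$ equals that of $\mu'_\zeta$. This complement is invariant under the torus, so the coefficients of the latter Hessian which occur on it are all nonnegative. Hence, if $c_j<0$, the vector $(\partial_j,0)$ is orthogonal to the complement, and equals $\eta\cdot x'$ for some $\eta\in\fg$. We may take $[\zeta,\eta]=-c_j\eta$. Since $\eta$ stabilizes $-q$, it is a combination of root vectors with $\langle\alpha,\zeta\rangle>0$ and $\langle\alpha,q\rangle\ge0$. Such roots satisfy $\langle\alpha,p\rangle>0$, so they are positive. This proves the claim.

The submanifold $\{z_j=0\text{ whenever }c_j<0\}$ is thus transverse to $\fu\cdot x$, so $v$ does not vanish identically on it. The Taylor series of $v$ therefore contains a monomial in the variables with $c_j\ge0$ alone. Comparing eigenvalues of $\zeta$ gives $\langle\nu,\zeta\rangle\ge k\langle p,\zeta\rangle$.
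\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\psi$ be strongly convex, and suppose that $\dim\Delta>0$. Then, for $\lambda\in\Lambda$,
\begin{equation}\label{Iconvex}
I_\lambda^+=D(\lambda,\mu_+),\qquad I^-_\lambda=\max_{p\in\Delta}D(w_X\lambda,p)-D(w_X\lambda,\mu_+).
\end{equation}
Let $A\subset X$ be a nonempty compact set, and define $\kappa(A)$ by \eqref{kappa}.
\begin{enumerate}
\item[a)] For each $\kappa<\kappa(A)$ there is a constant $C$ such that
\[
\sup_A|u|^2\le Ce^{-\kappa|s|}\|u\|^2_{L^2(X)}\qquad\text{for all }s\le0\text{ and }u\in\Hi_s .
\]
\item[b)] If $A$ is the closure of an invariant open set, then
\[
\lim_{s\to-\infty}\frac1{|s|}\log\sup_{0\ne u\in\Hi_s}\frac{\|u\|^2_{L^2(A)}}{\|u\|^2_{L^2(X)}}=-\kappa(A).
\]
\item[c)] If $A\subset\mu_+^{-1}(\check\Delta)\cup\bigcup_{s\in\R}\Ne_s$, then $\kappa(A)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
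Let $p\in\Delta$ and let $\alpha$ be a positive root. The function $\psi$ is convex and symmetric on the segment from $s_\alpha p$ to $p$, so $\langle\nabla\psi(p),\alpha\rangle\ge0$. (If $s_\alpha p=p$, this number is zero by invariance.) Thus $\nabla\psi(p)\in\fa_+$, and \eqref{order} gives
\[
F_\lambda^+=\ell_{\mu_+}(\lambda),\qquad F_\lambda^-=-\ell_{\mu_+}(w_X\lambda).
\]
Since $\lambda\in\Delta$, this proves \eqref{Iconvex}, and $\kappa(A)=2\min_\lambda\min_AI^-_\lambda$. The finitely many spaces $\Hi_s^\lambda$ are mutually orthogonal in $L^2$ of every invariant set. So (a) and (b) follow from Theorem \ref{rates}.

For (c), suppose that $I_\lambda^-(x)=0$. We must show that $x$ lies neither over $\check\Delta$ nor in any $\Ne_s$. Moving $x$ by $K$, we may assume that $p=\mu(x)\in\Delta$. Put $\nu=w_X\lambda$, which lies in $W\lambda\subset\mu(X)$, and choose a module $V\subset\Hi_0^\lambda$. The point $p$ maximizes $D(\nu,\cdot)$ on $\Delta$. As $\Delta$ is not a point, the maximum is positive and $p\neq\nu$. The gradient of $D(\nu,\cdot)$ at $p$ is $\beta=H_\psi(p)(p-\nu)\in\fa$. Therefore
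\begin{equation}\label{firstorder}
\langle\beta,p-\nu\rangle>0,\qquad\langle\beta,p'-p\rangle\le0\quad\text{for all }p'\in\Delta .
\end{equation}

Suppose that $\zeta\in\fa$ is constant on $\Delta$. Then $\mu_\zeta$ is constant on the $T$-invariant symplectic submanifold $Y$, so $X_{\mu_\zeta}$ vanishes on $Y$. Since $\nu\in S(V)$, formula \eqref{kostant} gives $\langle\nu,\zeta\rangle=\mu_\zeta|_Y$. This shows that $\nu\in\aff\Delta$. If $p$ were in $\check\Delta$, then $p'=p+\varepsilon(p-\nu)$ would be in $\Delta$ for small $\varepsilon>0$, contradicting \eqref{firstorder}.

Now suppose that $x\in\Ne_s$, and let $\Ne$ be the island containing $x$. It is $K$-invariant. By the Newlander--Nirenberg theorem, $\Po_s$ is the $(0,1)$-bundle of a complex structure on $\Ne$. For this structure $-\omega$ is K\"ahler, with prequantum bundle $L^{-1}$ and moment map $-\mu$. We apply Lemmas \ref{transv} and \ref{nearest} to these data, with the opposite chamber $-\fa_+$. The cross-section is then $Y\cap\Ne$, and the negative root vectors take the place of $\fu$.

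Let $v$ be a lowest weight vector of $V$. The section $v_s=e^{s\hat\psi}v$ is holomorphic on $\Ne$, has weight $w_0\lambda$, and is annihilated by the negative root vectors. It is nonzero on $\Ne$, since otherwise $e^{s\hat\psi}V$, and then $V$ by \eqref{evol}, would vanish there. By Lemma \ref{transv}, $v_s$ does not vanish identically on $Y\cap\Ne$. Hence $w_0\lambda\in S(V)$ by \eqref{onY}. A regular dominant vector attains its minimum over the weights of $V$ only at $w_0\lambda$, so \eqref{order} forces $\nu=w_0\lambda$.

Let $\alpha$ be a positive root orthogonal to $p$. Then $H_\psi(p)|_{\fa}$ commutes with $s_\alpha$, so $H_\psi(p)\alpha=h_\alpha\alpha$ with $h_\alpha>0$. Since $\nu$ is antidominant, $\langle\beta,\alpha\rangle=-h_\alpha\langle\nu,\alpha\rangle\ge0$. It follows that $q=p+\varepsilon\beta$ is dominant for small $\varepsilon>0$.

By \eqref{firstorder}, $p$ is the point of $\Delta$ nearest to $q$. As $q$ is dominant, $|\mu-q|\ge|\mu_+-q|$, so $x$ minimizes $|\mu-q|$. Apply Lemma \ref{nearest} on $\Ne$ to $v_s$, with $k=-1$ and with $-p,-q$ in place of $p,q$. It gives $\langle\nu-p,\varepsilon\beta\rangle\ge0$, which contradicts \eqref{firstorder}.
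\end{proof}

For a torus there are no nonzero tails, so $W_X$ is trivial. We obtain the sharp form of \cite[Theorem 5.10]{KMN}.

\begin{corollary}
Let $X$ be toric with integral Delzant polytope $P$, and let $\psi$ be strongly convex. Let $A=\mu^{-1}(P_0)$ for a nonempty compact set $P_0\subset P$. Then \eqref{old} holds for every $\kappa$ smaller than
\[
2\min_{m\in P\cap\Z^n}\Big(\max_PD(m,\cdot)-\max_{P_0}D(m,\cdot)\Big).
\]
This number is positive if $P_0$ lies in the interior of $P$. If $P_0$ is the closure of an open set, then \eqref{old} fails for every larger $\kappa$.
\end{corollary}

The next example shows that the rate is not determined by the polytope and the representation $H^0(X,L)$.

\begin{example}\label{su2}
Let $K=SU(2)$, identify the weight lattice with $\Z$, and take $\psi(p)=|p|^2/2$. Let $X=\C P^1\times\C P^1$ and $L=\mathcal O(a,b)$, with $a\ge b>0$. In terms of unit vectors, $\mu(e_1,e_2)=ae_1+be_2$. We have
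\[
\Delta=[a-b,a+b],\qquad\Lambda=\{a-b,a-b+2,\dots,a+b\}.
\]
The section of weight $-a-b$ vanishes only where some $e_j$ is a pole, so it does not vanish identically on $Y$. Hence $W_X=\{\pm1\}$, and
\[
I_\lambda^-=\tfrac12(a+b+\lambda)^2-\tfrac12(\mu_++\lambda)^2 .
\]
As $s\to-\infty$, all states concentrate on the diagonal $\mu_+^{-1}(a+b)$.

For $a>b$, the Hirzebruch surface $\mathbb F_2$ has an ample bundle with
\[
R_k=\bigoplus_{j=0}^{kb}H^0\big(\C P^1,\mathcal O(k(a-b)+2j)\big).
\]
It has the same polytope and the same representation $R_1$. Here the product of two modules spans a single module, so $W_X$ is trivial. The states with $\lambda>a$ now concentrate over the opposite endpoint $a-b$.
\end{example}

\begin{remark}
In the toric case the islands $\Ne_s$ lie over the interior of the polytope, but in general they do not. Take $a=b$ in Example \ref{su2}. Along the Lagrangian antidiagonal $\mu^{-1}(0)$ we have $\xi=0$, and \eqref{Bt} is a shear by a positive-definite matrix, as in Example \ref{toricex}. So the antidiagonal lies in $\Ne_s$ for $s\ll0$. This is why Theorem \ref{main}(c) needs Lemma \ref{nearest}.
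\end{remark}

\subsection{The mass of a whole island}

Theorem \ref{main} concerns sets which do not depend on $s$. The islands themselves move with $s$, and we end by showing that the negative-definite region can keep a fixed share of the mass.

Let $X$ be toric, with integral polytope $P=\{l_j\ge0\}$ and symplectic potential $g=\frac12\sum l_j\log l_j+\varphi$, where $\varphi$ is smooth on $P$. Let $\psi$ be strongly convex, and let $\sigma_s^m$ span $\Hi_s^m$. Suppose that $D(m,\cdot)$ attains its maximum over $P$ only at one vertex. Choose integral affine coordinates in which this vertex is $0$ and $l_j=x_j$ for $j\le n$. Put $M=H_\psi(0)$ and $a=Mm$. The gradient of $D(m,\cdot)$ at $0$ is $-a$, so all $a_j\ge0$, and we assume that all $a_j>0$.

For quadratic $\psi$, the function $D(m,\cdot)$ is strictly convex, and these assumptions say only that $m$ has a unique farthest vertex.

\begin{theorem}\label{shore}
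Let $z_1,\dots,z_n$ be independent positive random variables with densities proportional to $z_j^{m_j}e^{-a_jz_j}$. Let $X_s^k$ be the region where $\Po_s$ has signature $(n-k,k)$. Then
\[
\lim_{s\to-\infty}\frac{\|\sigma^m_s\|^2_{L^2(X_s^k)}}{\|\sigma_s^m\|^2_{L^2(X)}}=\operatorname{Prob}\big(\diag(1/z_j)-M\text{ has signature }(n-k,k)\big).
\]
This limit is positive for every $k=0,\dots,n$.
\end{theorem}

\begin{proof}
With $g_s=g+s\psi$, the monomial section satisfies $|\sigma_s^m|=e^{g_s+(m-x)\cdot\nabla g_s}$ \cite[Section 5.2]{KMN}. Up to a factor independent of $x$,
\[
|\sigma_s^m|^2=b(x)\prod_jl_j(x)^{l_j(m)}\,e^{2|s|D(m,x)},
\]
where $b$ is smooth, positive and independent of $s$. We have $D(m,x)=D(m,0)-a\cdot x+O(|x|^2)$. Our assumptions also give $D(m,x)\le D(m,0)-\varepsilon\sum x_j$ on all of $P$, for some $\varepsilon>0$.

Substitute $z=2|s|x$. By dominated convergence, the normalized density of $z$ tends in $L^1$ to the joint density in the statement. For fixed $z$ with positive entries,
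\[
|s|^{-1}H_{g_s}\Big(\frac z{2|s|}\Big)\longrightarrow\diag(1/z_j)-M .
\]
The limit is nondegenerate for almost every $z$, so the signatures converge almost everywhere. This proves the formula. Signature $(n-k,k)$ occurs on the open set where $z_1,\dots,z_k$ are large and the other $z_j$ are small, so its probability is positive.
\end{proof}

\begin{example}
Take $X=\C P^1$, $P=[0,N]$, $\psi=x^2/2$ and $m>N/2$. Then $M=1$ and $a=m$, and the share of the negative-definite region tends to
\[
\operatorname{Prob}(z>1)=e^{-m}\sum_{j=0}^m\frac{m^j}{j!}.
\]
For $N=m=1$ this equals $2/e$. Most of the mass of this state thus stays in the negative island, within a distance of order $1/|s|$ from the vertex of $P$.
\end{example}

\end{document}
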